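\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\NP}{\textsf{NP}}

\title{Inserting one edge is hard with five crossings per edge,\\ but recognizing saturated drawings is easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{simple} if no two edges have more than one common point, and \emph{$k$-plane} if no edge has more than $k$ crossings. Arroyo et al.\ proved that it is \NP-complete to decide whether two isolated vertices can be joined in a simple drawing of a matching so that the drawing stays simple. We determine exactly how many crossings per edge this hardness requires: the problem is \NP-complete for $5$-plane drawings and polynomial-time solvable for $4$-plane drawings. If the graph need not be a matching, it is \NP-complete already for $4$-plane drawings, while in a $3$-plane drawing two isolated vertices can always be joined. We also answer the open question of Arroyo et al.: for an arbitrary simple drawing, one can decide in polynomial time whether it is saturated, that is, whether no edge at all can be inserted.
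\end{abstract}

\section{Introduction}

In a \emph{simple drawing} of a graph $G$, the edges are arcs that pass through no vertex, and two edges meet at most once, in a shared endpoint or in a proper crossing. As usual, no three edges cross at one point. For non-adjacent vertices $u$ and $v$, the edge $uv$ can be \emph{inserted} into a simple drawing $D$ of $G$ if $D$ is part of a simple drawing of $G+uv$. The drawing is \emph{saturated} if no edge can be inserted.

By Levi's Enlargement Lemma~\cite{levi}, insertion is always possible in pseudolinear drawings. In general it can fail~\cite{kyncl}, even if $u$ and $v$ are isolated and the rest of $G$ is a matching with six edges, as Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth showed~\cite{kprt}. Arroyo, Derka, and Parada~\cite{adp} proved that inserting a prescribed set of edges is \NP-complete. Arroyo, Klute, Parada, Vogtenhuber, Seidel, and Wiedera~\cite{source} obtained the same for a single edge $uv$, even if $G$ consists of a matching and the isolated vertices $u$ and $v$. They asked whether saturated drawings can nevertheless be recognized in polynomial time.

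The reduction in~\cite{source} confines the new edge between a few long edges, whose number of crossings grows with the formula. We show that such edges are not needed, and we locate the exact point where the hardness begins. Call a drawing \emph{$k$-plane} if each edge has at most $k$ crossings. This restricts the input only; the extended drawing just has to be simple. Our results on inserting $uv$ into a $k$-plane simple drawing are as follows.

\begin{center}
\begin{tabular}{lll}
Input & Easy & \NP-complete\\ \hline
matching, $u$ and $v$ isolated & $k\le4$: polynomial (Theorem~\ref{thm:matching}) & $k\ge5$ (Theorem~\ref{thm:five})\\
any graph, $u$ and $v$ isolated & $k\le3$: always possible (Theorem~\ref{thm:three}) & $k\ge4$ (Theorem~\ref{thm:four})\\
any graph, any $u$ and $v$ & $k\le2$: polynomial (Theorem~\ref{thm:three}) & $k\ge4$ (Theorem~\ref{thm:four})
\end{tabular}
\end{center}

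The first row is the setting of~\cite{source}. The first two rows cover every $k$; in the third we leave $k=3$ open. To our knowledge, hardness was not previously known for any constant $k$.

Finally, we answer the question from~\cite{source} affirmatively (Theorem~\ref{thm:saturated}). In fact, for any simple drawing and any vertex $u$, we decide in polynomial time whether \emph{some} edge at $u$ can be inserted. So the hardness depends on prescribing both endpoints.

\paragraph{More related work.}
Ganian et al.~\cite{ganian} gave fixed-parameter algorithms for inserting edges with few \emph{new} crossings. Katheder et al.~\cite{katheder} studied the insertion of many edges into a plane drawing when the \emph{result} must be $k$-plane. Kyn\v{c}l and Soukup~\cite{ks} showed that simple monotone drawings can always be extended, and adapted the reduction of~\cite{source} to cylindrically monotone arrangements. Separable drawings can always be extended as well~\cite{aov}. Saturated drawings may have only linearly many edges~\cite{kprt,hajnal}. The algorithm closest to our saturation test is that of~\cite{adp}, which decides in polynomial time whether $uv$ can be inserted when $\{u,v\}$ is a dominating set.

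\paragraph{Terminology.}
The crossings cut the edges of $D$ into \emph{segments}, and the components of the complement of $D$ are its \emph{cells}. The input is the combinatorial description of this plane subdivision. We use the dual formulation from~\cite{adp}. The multigraph $D^*$ has a node for each cell and an edge for each segment, \emph{colored} with the edge of $G$ containing that segment. A walk or subgraph is \emph{rainbow} if it repeats no color.

A curve in general position is \emph{admissible} if it crosses each edge at most once and crosses no edge incident with one of its ends. Erasing loops preserves admissibility, so $uv$ can be inserted exactly if an admissible curve joins $u$ and $v$. Equivalently, $D^*$ has a rainbow path from a cell at $u$ to a cell at $v$ whose colors are not incident with $u$ or $v$. In particular, the problem is in \NP.

\paragraph{Outline.}
Sections~\ref{sec:five} and~\ref{sec:four} contain the hardness results, and Sections~\ref{sec:matching} and~\ref{sec:three} contain their positive counterparts. Section~\ref{sec:saturated}, on saturated drawings, can be read independently.

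\section{Inserting one edge into a 5-plane matching is hard}
\label{sec:five}

\begin{theorem}\label{thm:five}
It is \NP-complete to decide whether $uv$ can be inserted into a given $5$-plane simple drawing of a graph that consists of a matching and two isolated vertices $u$ and $v$.
\end{theorem}

As in~\cite{source}, we use edges that $uv$ has already crossed as walls, and our variable and clause gadgets are small versions of the ones there. The new ingredient is a corridor that keeps renewing its walls. Each edge that $uv$ must cross in the corridor bends forward and bounds a short later part of it.

\paragraph{The formula.}
We reduce from planar 3SAT: satisfiability is \NP-complete for formulas with at most three literals per clause and a planar variable--clause incidence graph~\cite{lichtenstein}. After the usual simplifications, each clause has two or three distinct variables and each variable occurs at least twice. We apply a standard splitting step. A variable with $d$ occurrences is replaced by copies $z_1,\dots,z_d$, one for each occurrence in the cyclic order of a planar embedding, and the clauses $\neg z_j\lor z_{j+1}$ are added (indices modulo $d$). This preserves planarity and satisfiability. In the resulting formula $\phi$, each variable has one literal that occurs once and one that occurs twice.

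At every node of the incidence graph of $\phi$ we mark one edge. At a variable we mark the edge of the literal that occurs once, and at a clause we mark any edge. Take a plane straight-line drawing with distinct $x$-coordinates, and a generic unbounded $x$-monotone polygonal line through all nodes with linearly many bends. Reroute the line in a small disk around each node so that the marked edge leaves on its upper side and the other edges leave on its lower side. This costs a constant number of additional crossings per node. Subdivide the edges at all crossings with the line, and straighten the line by a homeomorphism.

In polynomial time we have obtained a simple plane graph with nodes $1,\dots,N$ along a horizontal line. We call its edges \emph{wires}. Each wire lies above or below the line, and each node has one upper wire and one or two lower wires. No wire joins two variable nodes.

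A set of wires at a variable node is \emph{sufficient} if it contains the upper wire or both lower wires. At any other node, every nonempty set of its wires is sufficient.

\begin{lemma}\label{lem:select}
The formula $\phi$ is satisfiable if and only if each node can select a sufficient set so that no wire is selected at both ends.
\end{lemma}
\begin{proof}
Given a satisfying assignment, each variable selects the wires of its false literal, and each clause selects the wire of one true literal. A subdivision node selects its wire towards the clause if its literal is false, and its wire towards the variable otherwise.

Conversely, given a selection, each variable has a literal all of whose wires it selects. Make that literal false. A wire selected by a clause forces each subdivision node on that edge to select its wire towards the variable. The last wire of that edge is therefore not selected by the variable, so the literal is true.
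\end{proof}

\paragraph{Start gadget.}
This gadget is modelled on the six-edge drawing of~\cite{kprt}; see Figure~\ref{fig:frame}. We first describe curves that may end on one another. Indices of $x,m,n,y,a,b,A,B$ are taken modulo $3$.

Draw a triangle $x_0x_1x_2$ inside a hexagon $m_0n_0m_1n_1m_2n_2$ inside a triangle $y_0y_1y_2$, and add the spokes $x_im_i$ and $n_iy_i$. The bounded faces are
\[
X=x_0x_1x_2,\qquad A_i=x_ix_{i+1}m_{i+1}n_im_i,\qquad B_i=y_iy_{i+1}n_{i+1}m_{i+1}n_i .
\]
Subdivide $y_0y_1$ by a point $w$. Add a curved triangle $ww'o$ that surrounds the rest and touches it only in $w$, so that the neighbors of $w$ have the cyclic order $y_0,y_1,w',o$. Let $Y$ be the new bounded face. We partition the edges of this plane graph into the paths
\begin{gather*}
a_i=x_{i+1}x_im_in_i\quad(i=0,1,2),\qquad b_i=y_{i+1}y_in_im_{i+1}\quad(i=1,2),\\
b_0=w'wy_0n_0m_1,\qquad s_0=y_1wo,\qquad r_0=w'o,
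\end{gather*}
and we put $u$ into $X$.

Place the gadget in the rectangle $[2,10]\times[-1,1]$ so that it touches the boundary only in $o=(2,0)$, with $ow$ leaving $o$ above $ow'$. Continue $r_0$ from $o$ through $(2,1)$ to $(11,1)$, and $s_0$ from $o$ through $(2,-1)$ to $(10,-1)$. Then $r_0$ and $s_0$ cross properly at $o$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,scale=.95,font=\scriptsize]
\foreach \i/\col in {0/blue,1/cyan,2/teal}{
 \draw[\col] (120*\i+120:.55) arc (120*\i+120:120*\i:.55) -- (120*\i:1.15) arc (120*\i:120*\i+60:1.15);
 \node at (120*\i+60:.85) {$A_{\i}$}; \node at (120*\i+120:1.45) {$B_{\i}$};}
\foreach \i/\col in {1/orange,2/violet}{
 \draw[\col] (120*\i+180:1.75) arc (120*\i+180:120*\i+60:1.75) -- (120*\i+60:1.15) arc (120*\i+60:120*\i+120:1.15);}
\draw[red] (150:2.4)--(120:1.75) arc (120:60:1.75)--(60:1.15) arc (60:120:1.15);
\draw (180:1.75) arc (180:120:1.75)--(90:2.4)--(80:2.8) node[right]{$s_0$};
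\draw[gray] (150:2.4) arc (150:450:2.4)--(100:2.8) node[left]{$r_0$};
\node at (0,0){$X$}; \node at (270:2.07){$Y$};
\node at (120:2){$w$}; \node at (150:2.65){$w'$}; \node at (90:2.65){$o$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[thick,scale=.52,font=\scriptsize]
\draw[gray] (7,1) node[left]{$r_0$}--(11,1);
\draw (7,-1) node[left]{$s_0$}--(10,-1);
\draw[red] (11,-2)--(10,-2)--(10,2) node[above]{$p_1$}--(13,2);
\draw[blue] (11,1)--(11,-3) node[below]{$q_1$}--(13,-3);
\draw[gray] (12,-3)--(12,3) node[above]{$r_1$}--(21,3);
\draw (13,2)--(13,-4) node[below]{$s_1$}--(20,-4);
\draw[red] (20,-5)--(20,4) node[right]{$p_2$};
\draw[teal] (16,4) node[right]{$\alpha$}--(16,-1) (15,-5) node[left]{$\beta$}--(15,1) (17,-5) node[right]{$\beta'$}--(17,1);
\draw[orange] (14,0)--(18,0) node[right]{$\delta$};
\node at (8.5,0){$S_0$}; \node at (10.5,0){$P_1$}; \node at (11.5,0){$Q_1$};
\node at (12.5,0){$R_1$}; \node at (18.7,2){$S_1$};
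\end{tikzpicture}
\caption{The start gadget up to homeomorphism (left) and the first part of the corridor with a clause gadget (right), before the ends of the curves are prolonged.}
\label{fig:frame}
\end{figure}

\paragraph{Corridor.}
For $i=1,\dots,N+1$, add the polygonal curves with the following corners:
\begin{align*}
p_i&:\ (10i+1,\,1-3i),\ (10i,\,1-3i),\ (10i,\,2i),\ (10i+3,\,2i);\\
q_i&:\ (10i+1,\,2i-1),\ (10i+1,\,-3i),\ (10i+3,\,-3i);\\
r_i&:\ (10i+2,\,-3i),\ (10i+2,\,2i+1),\ (10i+11,\,2i+1);\\
s_i&:\ (10i+3,\,2i),\ (10i+3,\,-3i-1),\ (10i+10,\,-3i-1).
\end{align*}
Wherever an end of a curve lies on another curve, here or in the start gadget, prolong it by a tiny \emph{stub} so that the contact becomes a proper crossing. Stubs create no new faces. The curves bound the following \emph{rooms}.
\begin{center}\small
\begin{tabular}{llll}
Room & Region & Exit & Rest of boundary\\ \hline
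$S_0$ & $[2,10]\times[-1,1]$ without the triangle $ww'o$ & $p_1$ & $b_0,r_0,s_0$\\
$P_i$ & $[10i,10i+1]\times[1-3i,2i-1]$ & $q_i$ & $p_i,r_{i-1}$\\
$Q_i$ & $[10i+1,10i+2]\times[-3i,2i]\ \cup\ [10i,10i+1]\times[2i-1,2i]$ & $r_i$ & $q_i,p_i,r_{i-1}$\\
$R_i$ & $[10i+2,10i+3]\times[-3i,2i]$ & $s_i$ & $r_i,q_i,p_i$\\
$S_i$ & $[10i+3,10i+10]\times[-3i-1,2i+1]\ \cup\ [10i+2,10i+3]\times[2i,2i+1]$ & $p_{i+1}$ & $s_i,r_i,p_i$
\end{tabular}
\end{center}
Leaving a room across its exit leads to the next room in the sequence
\begin{equation}\label{eq:rooms}
S_0,\ P_1,Q_1,R_1,S_1,\ \dots,\ P_N,Q_N,R_N,S_N,\ P_{N+1}.
\end{equation}
We put $v$ into $P_{N+1}$.

\paragraph{Node gadgets.}
The gadget of node $i$ lies in $S_i$. We use local coordinates with origin $(10i+6,0)$. The upper wire $\alpha$ enters the room across $r_i$ along $x=0$. The lower wire $\beta$ enters across $s_i$ along $x=-1$, and a second lower wire $\beta'$, if present, enters along $x=1$.
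\begin{itemize}
\item At a \emph{node of degree two}, $\alpha$ ends in $(0,-2)$, and $\beta$ bends at $(-1,0)$ and ends in $(\frac12,0)$.
\item At a \emph{variable node}, $\alpha$ and $\beta$ are as before, and $\beta'$ bends at $(1,-1)$ and ends in $(-\frac12,-1)$.
\item At a \emph{clause node of degree three}, $\alpha$, $\beta$, and $\beta'$ end in $(0,-1)$, $(-1,1)$, and $(1,1)$, respectively. We add a straight edge $\delta$ from $(-2,0)$ to $(2,0)$.
\end{itemize}
A \emph{traversal} of $S_i$ is a curve in $S_i$ from its border with $R_i$ to its exit that crosses no edge twice.

\begin{lemma}\label{lem:gadget}
The wires crossed by a traversal of $S_i$ form a sufficient set at node $i$. Every inclusion-minimal sufficient set arises in this way.
\end{lemma}
\begin{proof}
In the first two gadgets, the union of $\alpha$ with any lower wire connects the top and the bottom of the room. So a traversal crosses $\alpha$ or all lower wires. Passing at height $1$ or at height $-3$ realizes the two options.

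In the third gadget, the top and the bottom are connected by $\alpha$, $\beta$, and the part of $\delta$ between them. The same holds for $\beta'$ in place of $\beta$. A traversal avoiding all wires would thus cross $\delta$ twice. Passing at height $2$ crosses only $\alpha$. Starting at height $-2$ and rising along $x=\frac12$ to height $2$ crosses only $\beta$ and $\delta$. The case of $\beta'$ is symmetric.
\end{proof}

\paragraph{The reduction.}
Complete the upper wires above the corridor and the lower wires below it, following the plane layout of the formula. No crossing arises outside the rooms. Regard every curve as an edge with its own two endpoints, and call the resulting drawing $D_\phi$. The crossings along the edges of the start gadget and the corridor are as follows, where $r_{N+1}$ and $s_{N+1}$ have only their first two crossings.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
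$a_i$: & $a_{i+1},a_{i-1},b_{i-1},b_i$ & $s_0$: & $b_1,b_0,r_0,p_1$\\
$b_0$: & $r_0,s_0,b_2,a_0,a_1$ & $p_i$: & $q_i,s_{i-1},r_{i-1},r_i,s_i$\\
$b_1$: & $b_2,s_0,a_1,a_2$ & $q_i$: & $r_{i-1},p_i,r_i,s_i$\\
$b_2$: & $b_0,b_1,a_2,a_0$ & $r_i$: & $q_i,p_i$, one wire, $p_{i+1},q_{i+1}$\\
$r_0$: & $b_0,s_0,p_1,q_1$ & $s_i$: & $p_i,q_i$, one or two wires, $p_{i+1}$
\end{tabular}
\end{center}
Each edge $\delta$ has three crossings. A wire has two crossings at each end, except that the upper wire of a variable node has three there. As no wire joins two variable nodes, $D_\phi$ is $5$-plane. The two ends of a wire lie in different rooms, and two wires share at most one node. Together with the table, this shows that $D_\phi$ is simple.

\begin{lemma}\label{lem:corridor}
Every rainbow path in $D_\phi^*$ from the cell of $u$ to the cell of $v$ leaves the start gadget into $S_0$ and then goes from each room in~\eqref{eq:rooms} directly to the next.
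\end{lemma}
\begin{proof}
Let $K$ consist of the seven cells $X,A_i,B_i$. Say that $a_i$ \emph{owns} $A_i$ and $b_i$ owns $B_i$. Consider a segment separating a cell of $K$ from another cell. Either it is the segment $y_1w$ of $s_0$, which separates $B_0$ from $Y$, or its edge owns one of the two cells beside it.

We claim that, until it crosses $y_1w$, the path enters each cell across the owner of that cell. Indeed, by induction the current cell is $X$ or its owner has already been crossed. The next edge crossed therefore does not own the current cell, so it owns the next one.

Hence the path leaves $K$ from $B_0$ into $Y$, and by then it has crossed $b_0$ and $s_0$. It cannot return to $K$, since it would have to visit $Y$ again. So it leaves $Y$ across the triangle $ww'o$, necessarily across $r_0$. Thus it enters $S_0$ having crossed $b_0$, $s_0$, and $r_0$. By induction and the table of rooms, whenever the path enters a room, it has already crossed every edge on the boundary of that room except the exit.
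\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The drawing $D_\phi$ can be computed in polynomial time. Suppose that $uv$ can be inserted. By Lemmas~\ref{lem:corridor} and~\ref{lem:gadget}, a rainbow path from $u$ to $v$ crosses a sufficient set in each of $S_1,\dots,S_N$. No wire is crossed twice, so $\phi$ is satisfiable by Lemma~\ref{lem:select}.

Conversely, if $\phi$ is satisfiable, take a selection as in Lemma~\ref{lem:select} that consists of minimal sets. From $u$, cross $a_0,b_0,s_0,r_0$ to pass through $A_0,B_0,Y$ into $S_0$. Then follow the rooms, using in $S_i$ the traversal that Lemma~\ref{lem:gadget} provides for the set selected at $i$. This curve is admissible.
\end{proof}

\section{Inserting one edge into a 4-plane drawing is still hard}
\label{sec:four}

Shared endpoints allow us to save one crossing per edge.

\begin{theorem}\label{thm:four}
It is \NP-complete to decide whether $uv$ can be inserted into a given $4$-plane simple drawing, even if $u$ and $v$ are isolated and every component of the graph is a path with at most two edges.
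\end{theorem}
\begin{proof}
Consider the crossings of the following pairs in $D_\phi$: the pair $(b_0,r_0)$, the pairs $(p_i,s_i)$ for $1\le i\le N+1$, the pairs $(r_i,q_{i+1})$ for $1\le i\le N$, and the pair $(\alpha,\beta')$ in each variable gadget. Each of these crossings is an outermost crossing on both of its edges. Delete the two uncrossed end segments there and turn the crossing into a common endpoint.

The drawing remains simple. Every edge occurs in at most one of the pairs, and every edge with five crossings occurs in one. So the drawing is $4$-plane and the graph has the required form. The cells of the start gadget and the rooms keep their boundaries, apart from stubs. In a variable gadget, $\alpha\cup\beta'$ still connects the top and the bottom of the room. Hence Lemmas~\ref{lem:gadget} and~\ref{lem:corridor} and the proof of Theorem~\ref{thm:five} apply unchanged.
\end{proof}

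\section{Inserting one edge into a 4-plane matching is easy}
\label{sec:matching}

The six-edge example of~\cite{kprt} is $4$-plane, so insertion into a $4$-plane matching can fail. We show that this can be detected efficiently.

\begin{theorem}\label{thm:matching}
It can be decided in polynomial time whether $uv$ can be inserted into a given $4$-plane simple drawing of a graph that consists of a matching and two isolated vertices $u$ and $v$.
\end{theorem}

We use a known consequence of matroid intersection~\cite[Chapter~41]{schrijver}; see also~\cite{bl,suzuki}:
\begin{quote}
$(*)$ An edge-colored multigraph has a rainbow spanning tree if and only if, for every set $S$ of colors, deleting the edges with colors in $S$ leaves at most $|S|+1$ components. This can be tested in polynomial time.
\end{quote}

\begin{lemma}\label{lem:tree}
Let $D$ be as in Theorem~\ref{thm:matching}, and suppose that the union of its edges is connected. Then $uv$ can be inserted if and only if there is a rainbow spanning tree in $D^*$, or in $D^*-z$ for some cell $z$ containing neither $u$ nor $v$.
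\end{lemma}
\begin{proof}
Such a tree contains the required rainbow path. For the converse, we first count cells. Let $E$ be the edge set and $S\subseteq E$. Deleting the colors in $S$ from $D^*$ leaves one component for each cell of the subdrawing formed by $S$. By Euler's formula, their number is
\[
f(S)=1+\sum_K\bigl(\operatorname{cr}(K)-|K|+1\bigr).
\]
Here $K$ ranges over the edge sets of the connected pieces of that subdrawing, and $\operatorname{cr}(K)$ counts the crossings within $K$. We have $\operatorname{cr}(K)\le2|K|$. The inequality is strict if $K\ne E$, because then some edge of $K$ crosses an edge outside $K$. Thus
\begin{equation}\label{eq:cells}
f(E)\le|E|+2,\qquad\text{and}\qquad f(S)\le|S|+1\quad\text{for }S\ne E.
\end{equation}

Suppose that $uv$ can be inserted. Then there is an inclusion-maximal set $A$ of cells that contains the cells of $u$ and $v$ and for which $D^*[A]$ has a rainbow spanning tree. We show that $A$ misses at most one cell.

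Let $\kappa(S)$ be the number of components of $D^*[A]$ after deleting the colors in $S$. By $(*)$ we have $\kappa(S)\le|S|+1$. Call $S$ \emph{tight} if equality holds; the empty set is tight. Since the rank function of a graphic matroid is submodular, $\kappa$ is supermodular. For tight sets $S$ and $S'$ this gives
\[
\kappa(S\cup S')\ge\kappa(S)+\kappa(S')-\kappa(S\cap S')\ge|S\cup S'|+1 .
\]
Hence the union $T$ of all tight sets is tight.

Let $e$ be the color of a dual edge that leaves $A$. By maximality of $A$, no rainbow spanning tree of $D^*[A]$ avoids the color $e$. By $(*)$, there is a set $S$ with $\kappa(S\cup\{e\})\ge|S|+2$. So $S\cup\{e\}$ is tight, and $e\in T$.

Deleting the colors in $T$ therefore separates $A$ from all other cells. If other cells exist, then $f(T)\ge\kappa(T)+1=|T|+2$, and~\eqref{eq:cells} forces $T=E$. In that case $|A|=\kappa(E)=|E|+1$, while there are at most $|E|+2$ cells in total.
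\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
We claim that $uv$ can be inserted if and only if it can be inserted into each connected piece of the union of the edges separately. The theorem then follows from Lemma~\ref{lem:tree} and $(*)$.

Necessity is clear, and we prove sufficiency by induction on the number of pieces. If there are several, some simple closed curve $J$ disjoint from the drawing has edges on both sides. For each side, induction gives a curve from $u$ to $v$ that is admissible for the edges on that side. Suppose first that $u$ and $v$ lie on the same side. Take the curve for that side, and if it meets $J$, replace its part between the first and the last point on $J$ by a part of $J$. Otherwise, follow the curve for the side of $u$ to its first point on $J$, go along $J$, and finish with the other curve from its last point on $J$. In both cases the result is admissible.
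\end{proof}

\section{Joining isolated vertices in a 3-plane drawing is always possible}
\label{sec:three}

\begin{theorem}\label{thm:three}
Let $u$ and $v$ be non-adjacent vertices in a simple drawing $D$.
\begin{enumerate}
\item[(a)] If $D$ is $3$-plane and $u$ and $v$ are isolated, then $uv$ can be inserted.
\item[(b)] If $D$ is $2$-plane, then $uv$ can be inserted if and only if $u$ and $v$ are incident with a common cell of the subdrawing formed by $u$, $v$, and their incident edges.
\end{enumerate}
\end{theorem}

We route the new edge along an extremal path in the planarization, an idea used in~\cite[Section~3]{kprt} with a different extremal choice.

Let $H$ be a connected graph, whose vertices and edges we call \emph{nodes} and \emph{links}, and let $s$ and $t$ be nodes. Suppose that the links are partitioned into paths with at most three nodes, called \emph{lines}. Suppose also that two lines share at most one node, and that each node other than $s$ and $t$ lies on at most two lines. A path is \emph{clean} if its intersection with every line is connected or empty. A \emph{pinwheel} is a cyclic sequence of distinct three-node lines, starting alternately at $s$ and at $t$ and otherwise avoiding $s$ and $t$, in which the middle node of each line is the last node of the next.

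\begin{lemma}\label{lem:clean}
The graph $H$ contains a clean path from $s$ to $t$ or a pinwheel.
\end{lemma}
\begin{proof}
Let $z_0\dots z_\ell$ be a shortest path from $s$ to $t$. Call an index $0<i<\ell$ \emph{straight} if $z_{i-1}z_iz_{i+1}$ is a line. Two nodes lie on at most one common line, and lines have length at most two. So if the path is not clean, there is a line $z_{i-1}z'z_{i+1}$ with $z'\ne z_i$. A \emph{flip at $i$} replaces $z_i$ by $z'$. It yields another shortest path, in which $i$ is straight.

If $i-1>0$, then $z_{i-1}$ lies on only two lines, and one of them ends there with the link $z'z_{i-1}$. The links $z_{i-2}z_{i-1}$ and $z_{i-1}z_i$ thus both lie on the other line. So $i-1$ is straight before the flip and is not straight afterwards. The same holds for $i+1$ if $i+1<\ell$. No other index is affected.

If $\ell\le2$, at most one flip gives a clean path. If $\ell\ge4$, give the indices $1$ and $\ell-1$ weight $2$ and the indices between them weight $3$. Every flip decreases the total weight of the straight indices, so repeated flipping ends with a clean path.

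Finally, let $\ell=3$ and suppose that no shortest path is clean. Then we can flip forever. Two consecutive flips cannot have the same index, so the lines used start alternately at $s$ and at $t$. The middle node of each is the last node of the next. Each line determines the next one as the other line through its middle node. Hence the sequence becomes periodic, and a shortest period is a pinwheel.
\end{proof}

\paragraph{Rerouting.}
A \emph{cluster} of $D$ is a component of the graph on the edges of $D$ in which crossing edges are adjacent. Let $C$ be a cluster that has an edge incident with neither $u$ nor $v$. Let $\gamma$ be a curve from $u$ to $v$ that is admissible once the edges of $C$ are deleted. We try to make $\gamma$ admissible for $D$, and may assume that it crosses $C$.

Put $p=u$ if $C$ has an edge at $u$, and otherwise let $p$ be the first crossing of $\gamma$ with $C$. Define $q$ symmetrically as $v$ or the last crossing. If $p$ and $q$ are interior points of one segment, we replace the part of $\gamma$ between them by a curve along that segment that crosses it at most once, and we are done. This covers the case $|C|=1$.

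Otherwise we define a graph $H$. Its nodes are the crossings in $C$, together with those of $u$ and $v$ that have an edge in $C$. Its links are the segments of $C$ between two nodes, and its lines come from the edges of $C$. Let $s=u$ if $p=u$, and otherwise let $s$ be a crossing at an end of the segment containing $p$. Define $t$ from $q$ in the same way. In both parts of Theorem~\ref{thm:three}, the hypotheses of Lemma~\ref{lem:clean} hold.

Suppose that there is a clean path from $s$ to $t$. Shorten or extend it along the segments of $p$ and $q$ to an arc $\pi$ from $p$ to $q$. This arc still meets each edge of $C$ in a connected or empty set. Replace the part of $\gamma$ between $p$ and $q$ by a curve running closely along $\pi$. Where $\pi$ turns at a crossing, the curve stays in the angle between the two segments used and crosses nothing. Along each edge that $\pi$ follows, it changes sides at most once, as required by the turns and by the sides on which $\gamma$ arrives at $p$ and leaves $q$. At $u$ or $v$ the side can be chosen freely, so an edge followed from $u$ or to $v$ is not crossed. Any other edge is crossed only where $\pi$ passes straight through it, hence at most once. The new part crosses only edges of $C$, and the retained parts of $\gamma$ cross none of them. So the result is admissible.

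Thus \emph{the rerouting succeeds unless $H$ contains a pinwheel}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(a) We use induction on the number of clusters. The case without edges is trivial, so it suffices to find one cluster for which the rerouting succeeds.

Here $s$ and $t$ are crossings, so each lies on at most two lines. A pinwheel cannot have just two lines, as they would share two nodes. So it has four lines, two starting at $s$ and two at $t$. These four edges cross pairwise and therefore form the whole cluster. Their middle nodes form a $4$-cycle $Z$ of $H$. The node $s$ is joined to two opposite nodes of $Z$, and $t$ is joined to the other two. By planarity, $Z$ separates $s$ from $t$. We can travel from $u$ through $p$ to $s$, and from $v$ through $q$ to $t$, without meeting $Z$. So $Z$ separates $u$ from $v$.

Call a cluster a \emph{ring} if it consists of four pairwise crossing edges and its graph $H$ has a cycle separating $u$ from $v$. We have shown that the rerouting succeeds for every cluster that is not a ring.

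Suppose that all clusters are rings, and choose a separating cycle in each. These cycles are disjoint and hence nested. Let $C$ be the ring whose cycle is nearest to $u$. All other edges lie on the far side of this cycle, so only edges of $C$ bound the cell of $u$. These edges have no common endpoints. A segment that separates the cell of $u$ from another cell is therefore a link. Since $\gamma$ is only used before its first and after its last crossing with $C$, we may replace its initial part by an uncrossed curve from $u$ to a point $p$ on this link. All lines of $C$ have three nodes, so we can choose $s$ to be the middle node of the line containing $p$. Then at most one line starts at $s$, and there is no pinwheel.

(b) The condition is necessary, because $uv$ may not cross an edge at $u$ or $v$. For sufficiency, we use induction on the number of clusters that have an edge incident with neither $u$ nor $v$. If there is none, we draw $uv$ in the common cell. Otherwise we reroute for such a cluster $C$. Since $D$ is $2$-plane, a line with three nodes comes from an edge at $u$ or $v$. In a pinwheel, the two crossings of such an edge are with its predecessor and its successor. So a pinwheel would be the whole cluster, contrary to the choice of $C$.
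\end{proof}

\section{Recognizing saturated drawings is easy}
\label{sec:saturated}

In this section there is no restriction on the number of crossings.

\begin{theorem}\label{thm:saturated}
Given a simple drawing $D$ and a vertex $u$, it can be decided in polynomial time whether some edge incident with $u$ can be inserted into $D$. In particular, it can be decided in polynomial time whether $D$ is saturated.
\end{theorem}

The idea is to search from $u$ and to remember only one set of crossed edges for each cell. If two different sets compete for a cell, the two routes enclose a vertex, and we show that some enclosed vertex can be joined to $u$.

We work on the sphere. A \emph{lens} with \emph{apex} $s$ is a closed disk bounded by two admissible arcs from $s$ to a point $t$, where $s$ and $t$ do not lie on the drawing. An edge may cross both arcs, and it may meet the lens in two pieces. The next proof shrinks a lens along an edge; related operations appear in~\cite{adp,ks}.

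\begin{lemma}\label{lem:lens}
If a lens $\Lambda$ contains a vertex, then some admissible curve in $\Lambda$ joins its apex to a vertex.
\end{lemma}
\begin{proof}
We use induction on the number of edges that meet $\Lambda$. Note that a curve running closely along an edge $g$ to an endpoint of $g$ is admissible. Indeed, the edges crossing $g$ do so once and are not incident with that endpoint.

Suppose that no edge crosses the boundary of $\Lambda$. Walk in $\Lambda$ from the apex $s$ towards a vertex until the drawing is first reached. If this happens at a vertex, we are done. Otherwise we follow the edge reached to one of its endpoints.

So let $\gamma_1$ and $\gamma_2$ be the bounding arcs, and assume that $\gamma_1$ has a crossing. Let $a$ be its first crossing, and $g$ the edge crossed there. Follow $g$ from $a$ into $\Lambda$. If $g$ ends before leaving $\Lambda$, we go along $\gamma_1$ until just before $a$ and then along $g$ to that endpoint. Otherwise $g$ leaves at a point $b$, which must lie on $\gamma_2$. As $g$ crosses the boundary at most twice, $g\cap\Lambda$ is exactly the chord $ab$. It cuts $\Lambda$ into a disk $\Lambda_1$ containing $s$ and a disk $\Lambda_2$ containing $t$. Let $\Lambda_j'$ arise from $\Lambda_j$ by pushing the chord slightly into $\Lambda_j$. It contains the same vertices as $\Lambda_j$ and does not meet $g$.

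Suppose that $\Lambda_1$ contains a vertex. The initial part of $\gamma_1$ is uncrossed, so together with the pushed chord it forms an admissible arc. The rest of the boundary of $\Lambda_1'$ is a part of $\gamma_2$. Hence $\Lambda_1'$ is a lens with apex $s$, and induction applies.

Now suppose that $\Lambda_1$ contains no vertex, so that $\Lambda_2$ contains one. An edge crossing the chord must leave $\Lambda_1$ again, and it can do so only across $\gamma_2$ between $s$ and $b$. It therefore does not cross $\gamma_2$ between $b$ and $t$. Thus the pushed chord followed by the rest of $\gamma_2$ is admissible. So $\Lambda_2'$ is a lens whose apex $s'$ lies on $\gamma_1$ just after $a$. By induction, an admissible curve in $\Lambda_2'$ joins $s'$ to a vertex $x$. Prepend the part of $\gamma_1$ from $s$ to $s'$, which crosses only $g$. Since $g$ does not meet $\Lambda_2'$, it is not crossed again and is not incident with $x$.
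\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturated}]
Delete from $D^*$ all edges whose colors are incident with $u$. We run the following procedure for each cell $c_0$ incident with $u$.

Grow a tree $T$ in $D^*$ from the root $c_0$. For $c\in T$, let $S(c)$ be the set of colors on the tree path from $c_0$ to $c$. As long as some dual edge joins a cell $c\in T$ to a cell outside $T$ and has a color not in $S(c)$, add it to $T$. All tree paths from the root are rainbow. When the process stops, every dual edge from a cell $c\in T$ with a color $e\notin S(c)$ leads to a cell $c'\in T$, possibly $c'=c$. We call it a \emph{conflict} if $S(c')\ne S(c)\cup\{e\}$.

\emph{Suppose that there is no conflict.} By induction on its length, every rainbow walk from $c_0$ ends in a cell $c\in T$ and has exactly the color set $S(c)$. Let $x\ne u$ be a vertex not adjacent to $u$. Then $ux$ can be inserted starting in $c_0$ if and only if $x$ is incident with a cell $c\in T$ such that $S(c)$ contains no edge at $x$. We test this directly.

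\emph{Suppose that there is a conflict} from $c$ to $c'$ with color $e$. We claim that some edge at $u$ can be inserted, so that the algorithm may stop. Draw $D^*$ as a plane dual, and join $u$ to the node $c_0$ by an additional uncrossed arc within that cell. A conflict is not a tree edge, so it closes a cycle $Z$ with $T$, possibly a loop. Let $s$ be the last common node of the tree paths to $c$ and $c'$. Let $\pi$ be the arc from $u$ through $c_0$ and along $T$ to $s$. Let $\Lambda$ be the closed disk bounded by $Z$ that does not contain $u$. Then $\pi$ meets $\Lambda$ only in $s$.

The cycle $Z$ consists of two rainbow walks from $s$ to $c'$, with the color sets
\[
(S(c)\cup\{e\})\setminus S(s)\qquad\text{and}\qquad S(c')\setminus S(s).
\]
So $\Lambda$ is a lens with apex $s$. (If $c'=s$, then $Z$ itself is rainbow, and we split it at any other point not on the drawing.) The two color sets differ. Hence some edge crosses $Z$ exactly once, and $\Lambda$ contains one of its endpoints. Lemma~\ref{lem:lens} gives an admissible curve $\rho$ in $\Lambda$ from $s$ to a vertex $x$.

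An edge that meets $\Lambda$ either lies in its interior or is a color of $Z$. In both cases it is not incident with $u$ and is not crossed by $\pi$. This applies to all edges crossed by $\rho$ and to all edges at $x$. Consequently $x$ is not adjacent to $u$, and $\pi$ followed by $\rho$ is admissible. This proves the claim.

The algorithm only grows the trees and compares color sets, so it takes polynomial time. Running it for every vertex $u$ decides whether $D$ is saturated.
\end{proof}

\section{Conclusions}

Unless $\textsf{P}=\NP$, joining two isolated vertices in a simple drawing becomes hard at exactly five crossings per edge for matchings, and at exactly four for general graphs. Deciding whether any edge can be inserted takes polynomial time in all simple drawings.

One case of our classification remains open. We do not know the complexity of inserting $uv$ into a $3$-plane simple drawing when $u$ and $v$ may have incident edges. Such an edge can give a line with four nodes, so Lemma~\ref{lem:clean} does not apply.

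\begin{thebibliography}{99}\small

\bibitem{aov} O.~Aichholzer, J.~Orthaber, and B.~Vogtenhuber. Separable drawings: Extendability and crossing-free Hamiltonian cycles. arXiv:2410.09922.

\bibitem{adp} A.~Arroyo, M.~Derka, and I.~Parada. Extending simple drawings. In \emph{Proc.\ GD 2019}. arXiv:1908.08129.

\bibitem{source} A.~Arroyo, F.~Klute, I.~Parada, B.~Vogtenhuber, R.~Seidel, and T.~Wiedera. Inserting one edge into a simple drawing is hard. \emph{Discrete Comput.\ Geom.}, 69:745--770, 2023. arXiv:1909.07347.

\bibitem{bl} H.~Broersma and X.~Li. Spanning trees with many or few colors in edge-colored graphs. \emph{Discuss.\ Math.\ Graph Theory}, 17(2):259--269, 1997.

\bibitem{ganian} R.~Ganian, T.~Hamm, F.~Klute, I.~Parada, and B.~Vogtenhuber. Crossing-optimal extension of simple drawings. In \emph{Proc.\ ICALP 2021}. arXiv:2012.07457.

\bibitem{hajnal} P.~Hajnal, A.~Igamberdiev, G.~Rote, and A.~Schulz. Saturated simple and 2-simple topological graphs with few edges. \emph{J.\ Graph Algorithms Appl.}, 22(1):117--138, 2018.

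\bibitem{katheder} J.~Katheder, P.~Kindermann, F.~Klute, I.~Parada, and I.~Rutter. On $k$-plane insertion into plane drawings. In \emph{Proc.\ GD 2024}. arXiv:2402.14552.

\bibitem{kyncl} J.~Kyn\v{c}l. Improved enumeration of simple topological graphs. \emph{Discrete Comput.\ Geom.}, 50:727--770, 2013.

\bibitem{kprt} J.~Kyn\v{c}l, J.~Pach, R.~Radoi\v{c}i\'c, and G.~T\'oth. Saturated simple and $k$-simple topological graphs. \emph{Comput.\ Geom.}, 48:295--310, 2015. arXiv:1309.1046.

\bibitem{ks} J.~Kyn\v{c}l and J.~Soukup. Extending simple monotone drawings. In \emph{Proc.\ IWOCA 2025}. arXiv:2312.17675.

\bibitem{levi} F.~Levi. Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade. \emph{Ber.\ Math.-Phys.\ Kl.\ S\"achs.\ Akad.\ Wiss.}, 78:256--267, 1926.

\bibitem{lichtenstein} D.~Lichtenstein. Planar formulae and their uses. \emph{SIAM J.\ Comput.}, 11(2):329--343, 1982.

\bibitem{schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

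\bibitem{suzuki} K.~Suzuki. A necessary and sufficient condition for the existence of a heterochromatic spanning tree in a graph. \emph{Graphs Combin.}, 22:261--269, 2006.

\end{thebibliography}

\end{document}
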